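\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks,colorlinks,breaklinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\prep}{\operatorname{Prep}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfb}{{\mathbf b}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfy}{{\mathbf y}}
\newcommand{\bfz}{{\mathbf z}}

\begin{document}

\title[Simultaneously preperiodic points via the product formula]{Simultaneously preperiodic points for polynomials in normal form via the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d>m>1$, and let $c_1,\dots,c_{m+1}$ be distinct complex numbers. Ghioca, Hsia and Nguyen showed that the parameters $(t_1,\dots,t_m)$ for which every $c_i$ is preperiodic under $z^d+t_1z^{m-1}+\cdots+t_m$ are not Zariski dense in $\bA^m$. We give a short, elementary proof of their theorem, by applying the product formula to a Vandermonde determinant. It uses no equidistribution and no classification of dynamical relations, and it treats all $m>1$ at once.
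\end{abstract}

\maketitle

\section{Introduction}

In an $m$-parameter family of dynamical systems, it is unlikely for $m+1$ starting points to be preperiodic at the same time. One expects this to happen on a Zariski dense set of parameters only when the starting points are dynamically related. Following work of Masser and Zannier \cite{MZ} on elliptic curves, Baker and DeMarco \cite{BD11,BD13} proved results of this kind for $m=1$. The purpose of this paper is to give an elementary proof of the following theorem of Ghioca, Hsia and Nguyen \cite[Theorem~1.1]{GHN}.

\begin{thm}
\label{main}
Fix integers $d>m>1$ and consider the family
$$\bff(z):=z^d+t_1z^{m-1}+\cdots+t_{m-1}z+t_m.$$
Write $\bff_\bfa$ for its member with parameter $\bfa\in\C^m$. If $c_1,\dots,c_{m+1}\in\C$ are distinct, then
$$\prep(c_1,\dots,c_{m+1}):=\{\bfa\in\C^m\colon \text{every $c_i$ is preperiodic for $\bff_\bfa$}\}$$
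is not Zariski dense in $\bA^m$.
\end{thm}

The case $m=2$ is due to Ghioca, Hsia and Tucker \cite{GHT}. Using the equidistribution theorems of Yuan \cite{Yuan} and Gubler \cite{Gubler}, they also showed for every $m$ that if the set above is dense, then the preperiodicity of $m$ of the starting points forces that of the last one \cite[Theorem~5.1]{GHT}. The proof in \cite{GHN} for $m>2$ restricts this statement to lines in $\bA^m$. It then obtains an orbit relation from \cite{BD13} and excludes it with the help of the description of commuting polynomials in \cite{Nguyen}. The recent work of Ghioca and Shadgar \cite{GS} on colliding orbits builds on the same chain of results. Ji and Xie \cite[Theorem~1.4]{JX} have now proved the relative dynamical Manin--Mumford conjecture for non-exceptional split maps. This far more general result, whose proof also uses equidistribution, reduces Theorem~\ref{main} to excluding dynamical relations among the $c_i$.

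Our proof needs none of these results. It relies on the product formula and, for transcendental starting points, on two textbook facts from commutative algebra. For algebraic starting points it also bounds the degree of a hypersurface containing the parameters in question.

\begin{thm}
\label{algebraic}
For integers $d>m>1$ and a real number $B\ge0$, there is an integer $N=N(d,m,B)$ with the following property. If $c_1,\dots,c_{m+1}\in\Qbar$ are distinct and have Weil height at most $B$, then some nonzero polynomial of degree at most $N$ vanishes on $\prep(c_1,\dots,c_{m+1})\cap\Qbar^m$.
\end{thm}

The idea is as follows. Take $w_i:=\bff(c_i)$, for $i\le m$, as coordinates on the parameter space, and let $q:=d^{n-1}$. Up to terms of lower degree, the polynomials $\bff^n(c_1),\dots,\bff^n(c_{m+1})$ are
$$w_1^q,\quad\dots,\quad w_m^q,\quad(\lambda_1w_1+\cdots+\lambda_mw_m)^q,$$
with all $\lambda_i\ne0$. On $\prep(c_1,\dots,c_{m+1})$ their values have height bounded independently of $n$. If this set is dense, a determinant argument bounds the heights of the first two coefficients $\lambda_1^q$ and $q\lambda_1^{q-1}\lambda_2$ of the last form. Hence $q$ is bounded, which is absurd. The second coefficient exists only when $m>1$, and indeed Theorem~\ref{main} fails for $m=1$ when $c_1^d=c_2^d$.

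Several of the ingredients have a long history. Applying the product formula to a Vandermonde determinant is the argument behind Fekete's theorem (see \cite[Proposition~6.1]{BH}). Replacing the monomials in such a determinant by polynomials with the same leading monomials is basic to Zaharjuta's work \cite{Zah} on the transfinite diameter. Bases made from products of iterates were used by Baker \cite{Baker}, Benedetto \cite{Benedetto} and Looper \cite{Looper} to estimate determinants in dynamics. The cross terms in a power of a sum are also exploited, through congruences, in the elementary treatment of small points on tori (see \cite[Chapter~4]{BG}). Finally, the degree computation and the height bound for the parameters in Section~\ref{section proof} appear, the latter in sharper form, in \cite[Theorem~2.1 and Section~4]{GHT}; we reprove the little that we need. What we add is the comparison of two bases in Proposition~\ref{key} and its application to the coefficient $q\lambda_1^{q-1}\lambda_2$.

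The plan of the paper is as follows. In Section~\ref{section useful} we bound the height of preperiodic points and prove the determinant estimate. In Section~\ref{section proof} we prove Theorem~\ref{algebraic} and deduce Theorem~\ref{main} from it by specialization.

\section{Useful results}
\label{section useful}

We write $f^n$ for the $n$-th iterate of a polynomial $f(z)$, and $\N_0$ for the set of nonnegative integers. A point is \emph{preperiodic} if its forward orbit is finite.

For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and let $n_v:=[K_v:\Q_v]/[K:\Q]$. Put $\epsilon_v:=1$ if $v$ is archimedean and $\epsilon_v:=0$ otherwise. Then $\sum_vn_v\epsilon_v=1$, and the product formula says that $\sum_vn_v\log|x|_v=0$ for $x\in K^*$. For $\bfx=(x_1,\dots,x_r)\in K^r$ we set
$$\|\bfx\|_v:=\max\{1,|x_1|_v,\dots,|x_r|_v\}\quad\text{and}\quad h(\bfx):=\sum_vn_v\log\|\bfx\|_v.$$
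The \emph{Weil height} $h(\bfx)$ does not depend on $K$. We use the following standard properties (see \cite[Chapter~1]{BG}), which follow at once from the triangle inequality and the product formula.
\begin{itemize}
\item[(a)] We have $h(\bfx)\le\sum_ih(x_i)$. For $x,y\in\Qbar^*$ and $k\in\mathbb Z$, we have $h(xy)\le h(x)+h(y)$ and $h(x^k)=|k|h(x)$. A positive integer $q$ has height $\log q$, and a root of unity has height $0$.
\item[(b)] If every coordinate of $\bfy$ has the form $b_0+b_1x_1+\cdots+b_rx_r$, and $\bfb$ lists all the coefficients that occur, then $h(\bfy)\le h(\bfx)+h(\bfb)+\log(r+1)$.
\item[(c)] A root of a monic polynomial with coefficient tuple $\bfb$ has height at most $h(\bfb)+\log2$.
\end{itemize}
By (a) and (b), a fixed rational expression in numbers of bounded height has bounded height wherever it is defined.

For the specialization step we need the following fact \cite[Proposition~5.23]{AM}.

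\begin{lemma}
\label{extension}
Let $A\subseteq R$ be integral domains with $R$ finitely generated as an $A$-algebra, and let $0\ne\delta\in R$. There is a nonzero $p\in A$ such that every homomorphism $\varphi$ from $A$ to an algebraically closed field with $\varphi(p)\ne0$ extends to $R$ in such a way that $\varphi(\delta)\ne0$.
\end{lemma}

The next lemma is the usual estimate for the escape radius. What matters is the factor $1/2$.

\begin{lemma}
\label{escape}
Let $d>m\ge1$ and $\bfa\in\Qbar^m$. Every tuple $\bfz$ of preperiodic points of $\bff_\bfa$ satisfies $h(\bfz)\le\frac12\left(h(\bfa)+\log(2m)\right)$.
\end{lemma}

\begin{proof}
Work in a number field containing the coordinates of $\bfa$ and $\bfz$. Suppose that $|z|_v^2>(2m)^{\epsilon_v}\|\bfa\|_v$. Then $|z|_v>1$, and since $m-1\le d-2$, each of the $m$ lower terms of $\bff_\bfa(z)$ has absolute value at most
$$\|\bfa\|_v\,|z|_v^{d-2}<(2m)^{-\epsilon_v}|z|_v^d.$$
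Hence $|\bff_\bfa(z)|_v\ge2^{-\epsilon_v}|z|_v^d>|z|_v$. Repeating this, we see that the absolute values along the orbit of $z$ increase strictly, so $z$ is not preperiodic. Therefore $\|\bfz\|_v^2\le(2m)^{\epsilon_v}\|\bfa\|_v$ for every $v$, and summing over the places gives the lemma.
\end{proof}

For $\alpha\in\N_0^m$ we write $w^\alpha:=w_1^{\alpha_1}\cdots w_m^{\alpha_m}$ and $|\alpha|:=\alpha_1+\cdots+\alpha_m$. We order monomials first by degree, and then lexicographically with $w_1>\cdots>w_m$. The \emph{leading term} of a polynomial is the term with the largest monomial; leading terms are multiplicative. The following estimate is the heart of the paper.

\begin{prop}
\label{key}
Let $F_1,\dots,F_m,G\in\Qbar[w_1,\dots,w_m]$ have degree $q\ge1$. Assume that $F_i$ has leading term $w_i^q$ for each $i$, and let $\gamma$ be the leading coefficient of $G$. Let $S\subseteq\Qbar^m$ be a set on which no nonzero polynomial of degree at most $2q^2$ vanishes identically, and assume that
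$$h\bigl(\bfx,F_1(\bfx),\dots,F_m(\bfx),G(\bfx)\bigr)\le H\quad\text{for all }\bfx\in S.$$
Then $h(\gamma)\le2^m(m+2)(H+2)$.
\end{prop}

\begin{proof}
We construct two bases for the space of polynomials of degree at most $2q^2$. Below, $\alpha$ runs over the $M:=\binom{2q^2+m}{m}$ exponents with $|\alpha|\le2q^2$. Write $\alpha_i=k_iq+r_i$ with $0\le r_i<q$, and put
$$P_\alpha:=\prod_{i=1}^mw_i^{r_i}F_i^{k_i}.$$
Let $\gamma w^\beta$ be the leading term of $G$, so that $|\beta|=q$, and put
$$Q_\alpha:=\begin{cases}G^q\,P_{\alpha-q\beta}&\text{if }\alpha-q\beta\in\N_0^m,\\ P_\alpha&\text{otherwise.}\end{cases}$$
The leading term of $P_\alpha$ is $w^\alpha$, while that of $Q_\alpha$ is $\gamma^qw^\alpha$ in the first case and $w^\alpha$ in the second. The first case occurs exactly
$$M':=\binom{q^2+m}{m}\ge2^{-m}M$$
times. Moreover, each $P_\alpha$ and each $Q_\alpha$ is a product of at most $mq$ factors taken from $w_1,\dots,w_m$ and at most $2q$ factors taken from $F_1,\dots,F_m,G$.

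The monomials $w^\alpha$ are linearly independent as functions on $S$, so there are $\bfx_1,\dots,\bfx_M\in S$ with $D:=\det(\bfx_j^\alpha)_{\alpha,j}\ne0$. Both of our bases are triangular with respect to the monomials. Hence
$$\det\bigl(P_\alpha(\bfx_j)\bigr)=D\quad\text{and}\quad\det\bigl(Q_\alpha(\bfx_j)\bigr)=\gamma^{qM'}D.$$
Let $\bfy_j:=(\bfx_j,F_1(\bfx_j),\dots,F_m(\bfx_j),G(\bfx_j))$, and work in a number field containing $\gamma$ and the coordinates of all the $\bfy_j$. In either determinant, the entries of the $j$-th column have absolute value at most $\|\bfy_j\|_v^{(m+2)q}$. Expanding the determinants, we get for every place $v$ that
$$|D|_v\cdot\max\{1,|\gamma|_v\}^{qM'}\le(M!)^{\epsilon_v}\prod_{j=1}^M\|\bfy_j\|_v^{(m+2)q}.$$
Take logarithms and sum with the weights $n_v$. By the product formula $D$ drops out, and we are left with
$$qM'h(\gamma)\le M\log M+(m+2)qMH.$$
Since $M\le(2q^2+1)^m\le e^{2mq}$ and $M\le2^mM'$, this gives $h(\gamma)\le2^m\bigl(2m+(m+2)H\bigr)$, which implies the stated bound.
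\end{proof}

\section{Proof of the main result}
\label{section proof}

\begin{proof}[Proof of Theorem~\ref{algebraic}]
Let $n\ge1$ and $q:=d^{n-1}$. Suppose that no nonzero polynomial of degree at most $2q^2$ vanishes on $\prep(c_1,\dots,c_{m+1})\cap\Qbar^m$. We show that $\log q=O(1)$, where every implied constant in this proof depends only on $d$, $m$ and $B$, and in particular not on $n$. The theorem then follows with $N=2q^2$, for any $n$ so large that this bound fails.

Put $w_i:=\bff(c_i)$ for $i=1,\dots,m$. Lagrange interpolation gives
\begin{equation}
\label{lagrange}
\bff(z)=z^d+\sum_{i=1}^m(w_i-c_i^d)L_i(z),\quad\text{where }L_i(z):=\prod_{\substack{1\le j\le m\\ j\ne i}}\frac{z-c_j}{c_i-c_j}.
\end{equation}
Thus $w_1,\dots,w_m$ are affine coordinates on the parameter space, and each $t_j$ is an affine function of them with coefficients of height $O(1)$. Also, $\bff(c_{m+1})$ differs by a constant from $\lambda_1w_1+\cdots+\lambda_mw_m$, where $\lambda_i:=L_i(c_{m+1})$. We have $h(\lambda_i)=O(1)$, and $\lambda_i\ne0$ because the starting points are distinct.

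Let $F_i:=\bff^n(c_i)\in\Qbar[w_1,\dots,w_m]$ for $i=1,\dots,m+1$. If a polynomial $P$ in the $w_i$ has degree $e\ge1$, then $\bff(P)-P^d$ has degree at most $1+(m-1)e<de$. By induction on $n$, it follows that
\begin{equation}
\label{top}
\begin{aligned}
F_i&=w_i^q+(\text{terms of degree}<q)\qquad\text{for }i\le m,\\
F_{m+1}&=(\lambda_1w_1+\cdots+\lambda_mw_m)^q+(\text{terms of degree}<q).
\end{aligned}
\end{equation}

Let $S$ be the set $\prep(c_1,\dots,c_{m+1})\cap\Qbar^m$, written in the coordinates $w_i$. An affine change of coordinates preserves degrees, so no nonzero polynomial of degree at most $2q^2$ vanishes on $S$. Let $\bfx=(\bff_\bfa(c_1),\dots,\bff_\bfa(c_m))\in S$. Its coordinates are preperiodic for $\bff_\bfa$, so \eqref{lagrange}, property (b) and Lemma~\ref{escape} give
$$h(\bfa)\le h(\bfx)+O(1)\le\tfrac12h(\bfa)+O(1).$$
Hence $h(\bfa)=O(1)$. The numbers $F_i(\bfx)=\bff_\bfa^n(c_i)$ are also preperiodic for $\bff_\bfa$, so Lemma~\ref{escape} now yields
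\begin{equation}
\label{bounded}
h\bigl(\bfx,F_1(\bfx),\dots,F_{m+1}(\bfx)\bigr)=O(1)\quad\text{for all }\bfx\in S.
\end{equation}

We apply Proposition~\ref{key} twice. First take $G:=F_{m+1}$. By \eqref{top} its leading term is $\lambda_1^qw_1^q$, and so
\begin{equation}
\label{first}
h(\lambda_1^q)=O(1).
\end{equation}
Next take $G:=F_{m+1}-\lambda_1^qF_1$. By \eqref{bounded}, \eqref{first} and property (b), the height hypothesis of Proposition~\ref{key} again holds with $H=O(1)$. Since $m>1$, we see from \eqref{top} that the leading term of $G$ is $q\lambda_1^{q-1}\lambda_2\,w_1^{q-1}w_2$, and so
\begin{equation}
\label{second}
h(q\lambda_1^{q-1}\lambda_2)=O(1).
\end{equation}
Combining \eqref{first} and \eqref{second} with property (a), we conclude that
$$\log q=h(q)\le h(q\lambda_1^{q-1}\lambda_2)+(q-1)h(\lambda_1)+h(\lambda_2)=O(1),$$
as desired.
\end{proof}

It remains to allow transcendental starting points. We specialize them to algebraic numbers of bounded height.

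\begin{proof}[Proof of Theorem~\ref{main}]
By Noether normalization, $\Q[c_1,\dots,c_{m+1}]$ is integral over a subring $A=\Q[u_1,\dots,u_r]$, where $r\ge0$ and the $u_j$ are algebraically independent. For each $i$, fix a monic polynomial over $A$ with root $c_i$. When roots of unity are substituted for the $u_j$, the coefficients of these polynomials have bounded height. By property (c), there is therefore a number $B$ such that
\begin{equation}
\label{special}
h(\varphi(c_i))\le B\quad\text{for }i=1,\dots,m+1
\end{equation}
whenever a homomorphism $\varphi\colon\Q[c_1,\dots,c_{m+1}]\to\Qbar$ sends every $u_j$ to a root of unity. Let $N:=N(d,m,B)$ be as in Theorem~\ref{algebraic}, and let $M:=\binom{N+m}{m}$.

Suppose that $\prep(c_1,\dots,c_{m+1})$ is Zariski dense. Then it contains points $\bfa_1,\dots,\bfa_M$ such that
$$\Delta:=\det(\bfa_j^\alpha)_{|\alpha|\le N,\ 1\le j\le M}\ne0.$$
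Let $R\subset\C$ be the $\Q$-algebra generated by the $c_i$ and the coordinates of the $\bfa_j$. Apply Lemma~\ref{extension} to $A\subseteq R$ and $\delta:=\Delta\prod_{i<k}(c_i-c_k)$. The resulting polynomial $p\in A$ is nonzero, so it does not vanish at every $r$-tuple of roots of unity. Hence there is a homomorphism $\varphi\colon R\to\Qbar$ which sends every $u_j$ to a root of unity and satisfies $\varphi(\delta)\ne0$.

The numbers $\varphi(c_i)$ are distinct and satisfy \eqref{special}. Any relation $\bff_{\bfa_j}^k(c_i)=\bff_{\bfa_j}^\ell(c_i)$ is preserved by $\varphi$, so all the points $\varphi(\bfa_j)$ lie in $\prep(\varphi(c_1),\dots,\varphi(c_{m+1}))$. Since $\varphi(\Delta)\ne0$, no nonzero polynomial of degree at most $N$ vanishes at all of these points. This contradicts Theorem~\ref{algebraic} and completes the proof.
\end{proof}

\end{document}
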